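\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmS}{\mathrm S}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Leb}{\mathcal L}
\newcommand{\hue}{\hat u_\e}
\newcommand{\hwe}{\hat w_\e}
\newcommand{\hre}{\hat\rho_\e}
\newcommand{\hge}{\hat\gamma_\e}
\newcommand{\wsto}{\stackrel*\rightharpoonup}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{From Diffusion to Reaction by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Fokker--Planck equation with a double-well potential in the limit of large activation energy. Arnrich, Mielke, Peletier, Savar\'e, and Veneroni showed that curves of bounded Wasserstein dissipation are compact in this limit, and that the dissipation functional Gamma-converges to that of a reaction between the two wells.

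We give a short, self-contained proof of their result. It rests on one inequality, obtained by completing a square, whose parameters are two positive affine functions. This inequality gives the absolute continuity of the limit curve, the sharp lower bound, and the optimal profile for the recovery sequence. The proof of Gamma-convergence takes no limit of densities or fluxes on the barrier and solves no Euler--Lagrange equation. We assume no pointwise bounds on the densities, and the original assumption of bounded initial energy is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kramers' 1940 description of a chemical reaction replaces the reacting molecule by a Brownian particle, and the reactant and the product by two wells of a potential~\cite{Kra40}. If the barrier between the wells is high, then only the two occupation probabilities matter, and they solve a pair of rate equations. For a particle without inertia this was proved by Peletier, Savar\'e, and Veneroni~\cite{PSV10}.

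Arnrich, Mielke, Peletier, Savar\'e, and Veneroni~\cite{AMPSV} proved that the Wasserstein gradient-flow structure of the equation converges as well. Their theorem concerns all curves of bounded dissipation, not only solutions, and this is the source of its difficulty. The density of such a curve on the barrier may concentrate in time. The proof in~\cite{AMPSV} therefore constructs measure-valued limits, identifies their traces, removes a singular part from the flux, and applies a semicontinuity theorem for functionals of measures.

\emph{Can the limit functional be obtained without following the density on the barrier?} We show that it can, and that the whole proof then becomes elementary.

\subsection{Kramers' problem}

Let $\Xi=[-1,1]$. Let $H$ be a smooth even function on $\Xi$ with $H(0)=1$, $H(\pm1)=0$, and $0<H<1$ elsewhere. Fix a rate $k>0$, write $\kappa=1/k$, and set
\[
g_\e:=Z_\e^{-1}\rme^{-H/\e},\qquad \gamma_\e:=g_\e\,\d\xi,\qquad
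\tau_\e:=\frac1{2\kappa}\int_\Xi\frac{\d\xi}{g_\e},
\]
where $Z_\e$ makes $\gamma_\e$ a probability measure. The choice in~\cite{AMPSV} is $k=\pi^{-1}\sqrt{|H''(0)|H''(1)}$, but the value plays no role below. As $\e\to0$ we have $\gamma_\e\wsto\gamma_0:=\frac12(\delta_{-1}+\delta_1)$. Here $\wsto$ denotes convergence in duality with continuous functions, and we give this topology to the set $\M(\Xi)$ of finite nonnegative measures.

The law of the particle solves
\begin{equation}\label{eq:FP}
\partial_t\rho=\tau_\e\,\partial_\xi\bigl(\partial_\xi\rho+\e^{-1}\rho\,\partial_\xi H\bigr)
\end{equation}
with no flux through $\xi=\pm1$. The limit of this equation is
\begin{equation}\label{eq:ODE}
\rho=\tfrac12u^-\delta_{-1}+\tfrac12u^+\delta_1,\qquad \dot u^+=-\dot u^-=k(u^--u^+).
\end{equation}

\subsection{The Wasserstein gradient-flow structure and its limit}

Equation~\eqref{eq:FP} is the Wasserstein gradient flow of the free energy~\cite{JKO98}. For $\e\ge0$ and a measure $\rho=u\gamma_\e$ of mass $m$ this energy is
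\[
\E_\e(\rho):=\int_\Xi u\log u\,\d\gamma_\e-m\log m\ \ge0,
\]
and $\E_\e(\rho):=+\infty$ if $\rho$ has no such density. For $\e>0$ the dissipation of a curve $\rho\in C([0,T];\M(\Xi))$ is
\[
\J_\e(\rho):=\int_0^T\Bigl(\frac1{2\tau_\e}\int_\Xi v^2\,\d\rho(t)
+2\tau_\e\int_\Xi|\partial_\xi\sqrt u|^2\,\d\gamma_\e\Bigr)\d t .
\]
This formula applies if $\rho(t)=u(t)\gamma_\e$ with $\sqrt{u(t)}\in H^1(\Xi)$ for a.e.~$t$, and if $\rho$, extended by zero, satisfies $\partial_t\rho+\partial_\xi(\rho v)=0$ in $\mathcal D'((0,T)\times\R)$ for a $\rho$-integrable field $v$. The flux $\rho v$ is then unique and the mass is constant. For all other curves $\J_\e(\rho):=+\infty$.

To describe the limit, let $\rmS=[-\kappa,\kappa]$. For measurable $w$ and nonnegative $u\in H^1(\rmS)$ put
\[
F(w,u):=\int_\rmS\frac{w^2+u'^2}{2u}\,\d s,
\]
with the conventions $0/0=0$ and $r/0=+\infty$ for $r>0$. For numbers $w\in\R$ and $u^\pm\ge0$ define
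\begin{equation}\label{def:M}
M(w,u^\pm):=\inf\bigl\{F(w,u):\ 0\le u\in H^1(\rmS),\ u(\pm\kappa)=u^\pm\bigr\}.
\end{equation}
If $\rho(t)=\frac12u^-(t)\delta_{-1}+\frac12u^+(t)\delta_1$, where $u^\pm$ are absolutely continuous and have constant sum, then
\[
\J_0(\rho):=\int_0^TM\bigl(\tfrac12\dot u^+(t),u^\pm(t)\bigr)\,\d t .
\]
Otherwise $\J_0(\rho):=+\infty$. For $\e\ge0$, a curve of finite initial energy is called a gradient-flow solution if its action
\[
\A_\e(\rho):=\E_\e(\rho(T))-\E_\e(\rho(0))+\J_\e(\rho)
\]
vanishes. All these functionals are homogeneous of degree one in $\rho$, and the case of zero mass is trivial. From now on \emph{all curves are continuous and have a fixed mass $m>0$}.

\subsection{Main results}

The main result of~\cite{AMPSV} has three parts, and we prove each of them.
\begin{enumerate}
\item \emph{Compactness} (Theorem~\ref{th:compact}; \cite[Theorems~3.1 and~3.2]{AMPSV}). If $\J_\e(\rho_\e)$ is bounded, then along a subsequence $\rho_\e(t)$ converges for every $t$ to a measure on the two wells. The traces and the rescaled densities and fluxes converge too.
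\item \emph{Lower bound} (Theorem~\ref{th:lower}; \cite[Theorem~4.1]{AMPSV}). Along convergent sequences, $\J_0$ and $\E_0$ bound the lower limits of $\J_\e$ and $\E_\e$ from below.
\item \emph{Recovery sequence} (Theorem~\ref{th:recovery}; \cite[Theorem~6.1]{AMPSV}). These bounds are attained for each curve with finite $\J_0$.
\end{enumerate}
In Theorem~\ref{th:solutions} we deduce that gradient-flow solutions converge to solutions of~\eqref{eq:ODE}.

\subsection{Basic tools and main ideas}

The rescaling of~\cite{AMPSV} turns $\J_\e$ into the time integral of $F(w,u)$, where $u$ is the density and $w$ the flux. For any positive affine functions $p$ and $q$ on $\rmS$, completing a square gives
\begin{equation}\label{eq:square}
F(w,u)\ \ge\ \int_\rmS w\,\Bigl(\log\frac pq\Bigr)'\d s+\Bigl[u\,(\log pq)'\Bigr]_{-\kappa}^{\kappa}.
\end{equation}
By the continuity equation, the first term on the right is the time derivative of a moment of the measure. The second term only involves the density at the two wells. After integration over a time interval, both terms therefore converge as soon as the masses and the traces at the wells do.

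Letting $p$ or $q$ nearly vanish at one end of $\rmS$ shows that the limit curve is absolutely continuous. Optimizing over $p$ and $q$ gives the lower bound. Equality in~\eqref{eq:square} holds for the profile $u=pq$ with a suitable constant flux, and this profile provides the recovery sequence.

We use no lemma of~\cite{AMPSV} and no theory of Wasserstein spaces. Apart from calculus in $H^1$ and weak-$*$ compactness, we need three textbook facts.
\begin{itemize}
\item A bounded sequence of functions on $[0,T]$ with uniformly bounded variation has a subsequence that converges at every point (Helly).
\item A nondecreasing $\sigma:[0,T]\to\R$ is differentiable a.e., and $\int_0^T\dot\sigma\,\d t\le\sigma(T)-\sigma(0)$ (Lebesgue).
\item If $\lambda$ is a finite measure and $X$ a separable Hilbert space, then the dual of $L^1(\lambda;X^*)$ is $L^\infty(\lambda;X)$ \cite[\S IV.1]{DU77}.
\end{itemize}

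\subsection{Structure of the paper}

Section~\ref{sec:rescaling} contains the rescaling and the proof of~\eqref{eq:square}, and Section~\ref{sec:compact} the compactness theorem. We solve the problem~\eqref{def:M} in Section~\ref{sec:M}. The two halves of Gamma-convergence follow in Sections~\ref{sec:lower} and~\ref{sec:recovery}, and the convergence of solutions in Section~\ref{sec:solutions}. Section~\ref{sec:comparison} compares the argument with earlier work and records the origin of its ingredients.

\section{Rescaling}\label{sec:rescaling}

\subsection{Definitions}

As in~\cite{AMPSV} we use the odd, increasing diffeomorphism
\[
\hat s_\e:\Xi\to\rmS,\qquad \hat s_\e(\xi):=\int_0^\xi\frac{\d\eta}{\tau_\e g_\e(\eta)} .
\]
The probability density $\hat s_\e'/2\kappa$ is proportional to $\rme^{H/\e}$, so it concentrates at $\xi=0$. Hence
\begin{equation}\label{eq:conc}
\hat s_\e(\delta)\to\kappa\quad\text{for all }\delta\in(0,1],\qquad\text{and}\qquad
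\hge:=(\hat s_\e)_\#\gamma_\e\wsto\tfrac12(\delta_{-\kappa}+\delta_\kappa).
\end{equation}
Given a curve $\rho_\e=u_\e\gamma_\e$ with velocity $v_\e$ and $\J_\e(\rho_\e)<\infty$, we set, with $s=\hat s_\e(\xi)$,
\[
\hre(t):=(\hat s_\e)_\#\rho_\e(t),\qquad \hue(t,s):=u_\e(t,\xi),\qquad
\hwe(t,s):=(u_\e v_\e g_\e)(t,\xi).
\]
Then $\hre(t)=\hue(t)\hge$ for a.e.~$t$. Substituting $\d\xi=\tau_\e g_\e\,\d s$ gives
\begin{equation}\label{eq:JF}
\J_\e(\rho_\e)=\int_0^Tf_\e(t)\,\d t,\qquad f_\e(t):=F(\hwe(t),\hue(t)).
\end{equation}
Testing the continuity equation with $\varphi\circ\hat s_\e$, for smooth $\varphi$ on $\rmS$, and using the continuity of the curve, we find
\begin{equation}\label{eq:CE}
\int_\rmS\varphi\,\d\hre(t_1)-\int_\rmS\varphi\,\d\hre(t_0)
=\int_{t_0}^{t_1}\!\!\int_\rmS\varphi'\,\hwe\,\d s\,\d t
\qquad\text{for all }0\le t_0\le t_1\le T.
\end{equation}

\subsection{Two inequalities}

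\begin{lemma}\label{lem:F}
Let $F(w,u)<\infty$.
\begin{enumerate}
\item If $\min u\le m$, then $\|u\|_\infty+\|u\|_{H^1}+\|w\|_{L^2}\le c\,(1+F(w,u))$, where $c$ depends only on $m$ and~$\kappa$.
\item Inequality~\eqref{eq:square} holds for all affine $p,q:\rmS\to(0,\infty)$. It is an equality if $u=pq$ and $w=p'q-pq'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F(w,u)$. By definition $\|w\|_{L^2}^2+\|u'\|_{L^2}^2\le2F\|u\|_\infty$. Therefore
\[
\|u\|_\infty\le m+\sqrt{2\kappa}\,\|u'\|_{L^2}\le m+\sqrt{4\kappa F\|u\|_\infty}
\le m+2\kappa F+\tfrac12\|u\|_\infty .
\]
Thus $\|u\|_\infty\le2m+4\kappa F$, and the first part follows.

For the second part put $a=p'/p-q'/q$ and $b=p'/p+q'/q$. Since $p''=q''=0$, we have $b'=-\frac12(a^2+b^2)$, and so
\[
\frac{w^2+u'^2}{2u}=aw+(bu)'+\frac{(w-au)^2+(u'-bu)^2}{2u}\qquad\text{a.e.\ in }\rmS.
\]
(Almost everywhere on $\{u=0\}$ all terms vanish.) We integrate over $\rmS$. The last term is nonnegative, and it is zero if $u=pq$ and $w=p'q-pq'$.
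\end{proof}

Since $\hge$ is a probability measure, $\min\hue(t)\le m$. The first part of the lemma gives
\begin{equation}\label{eq:bound}
\|\hue(t)\|_\infty+\|\hue(t)\|_{H^1}+\|\hwe(t)\|_{L^2}\le c\,(1+f_\e(t))\qquad\text{for a.e.\ }t.
\end{equation}
In particular, \eqref{eq:CE} extends by density to all $\varphi\in H^1(\rmS)$.

If $w$ is constant, then the right-hand side of~\eqref{eq:square} is a linear form in the three numbers $w$ and $u^\pm=u(\pm\kappa)$. We denote it by
\[
L_{p,q}(w,u^\pm):=w\Bigl[\log\frac pq\Bigr]_{-\kappa}^\kappa
+u^+(\log pq)'(\kappa)-u^-(\log pq)'(-\kappa).
\]
The function $p_\delta(s):=\delta+\kappa+s$, with $\delta>0$, will be used twice. For $u^\pm\ge0$ it satisfies
\begin{equation}\label{eq:log}
\max\bigl\{L_{p_\delta,1}(w,u^\pm),\,L_{1,p_\delta}(w,u^\pm)\bigr\}
\ \ge\ |w|\log\Bigl(1+\frac{2\kappa}\delta\Bigr)-\frac{u^-}\delta .
\end{equation}

\section{Compactness}\label{sec:compact}

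The statements below are numbered as in \cite[Theorems~3.1 and~3.2]{AMPSV}. We write $Q=[0,T]\times\rmS$, and $\Leb^d$ for Lebesgue measure.

\begin{theorem}[Compactness]\label{th:compact}
Assume that $\J_\e(\rho_\e)\le C$ for a sequence $\e\to0$. Then there are absolutely continuous functions $u_0^\pm\ge0$ on $[0,T]$ with $u_0^++u_0^-=2m$, a measure $\lambda^\perp\in\M([0,T])$ with $\lambda^\perp\perp\Leb^1$, and functions
\[
\hat u_0\in L^1(0,T;H^1(\rmS)),\qquad \hat m_0\in L^\infty(\lambda^\perp;H^1(\rmS)),
\]
such that, with $\hat w_0(t,s):=\frac12\dot u_0^+(t)$ and $\Lambda^\perp:=\lambda^\perp\otimes\Leb^1|_\rmS$, a subsequence has these properties:
\begin{enumerate}
\item\label{c1} $\rho_\e(t)\wsto\rho_0(t):=\frac12u_0^-(t)\delta_{-1}+\frac12u_0^+(t)\delta_1$ at each $t\in[0,T]$;
\item\label{c2} $u_\e(\cdot,\pm1)\to u_0^\pm$ in $L^1(0,T)$;
\item\label{c3} $\int_0^T\sup_{\delta\le\pm\xi\le1}|u_\e(t,\xi)-u_0^\pm(t)|\,\d t\to0$ for each $\delta\in(0,1)$;
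\item\label{c4} $\hue\wsto\hat u_0+\hat m_0\Lambda^\perp$, \ $\partial_s\hue\wsto\partial_s\hat u_0+\partial_s\hat m_0\,\Lambda^\perp$, and $\hwe\wsto\hat w_0$ as measures on $Q$;
\item\label{c5} $\hat u_0(\cdot,\pm\kappa)=u_0^\pm$ holds $\Leb^1$-a.e., and $\hat m_0(\cdot,\pm\kappa)=0$ holds $\lambda^\perp$-a.e.;
\item\label{c6} $\hre(t)\wsto\hat\rho_0(t):=\frac12u_0^-(t)\delta_{-\kappa}+\frac12u_0^+(t)\delta_\kappa$ at each $t\in[0,T]$;
\item\label{c7} $\partial_t\hat\rho_0+\partial_s(\hat w_0\Leb^2|_Q)=0$ in $\mathcal D'((0,T)\times\R)$.
\end{enumerate}
If moreover $u_\e$ is bounded in $L^\infty$, then the singular parts in~\eqref{c4} vanish, $\hue$ converges weakly-$*$ in $L^\infty(Q)$, and $\partial_s\hue$ and $\hwe$ converge weakly in $L^2(Q)$.
\end{theorem}

\begin{proof}
There are six steps. Only the first four are needed for Gamma-convergence.

\smallskip
\textbf{Step 1: The mass stays in the wells.} \emph{For any uniformly bounded $\chi_\e\in C(\Xi)$,}
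\begin{equation}\label{eq:UI}
\int_\Xi|\chi_\e|\,\d\gamma_\e\to0\qquad\Longrightarrow\qquad
\sup_{t\in[0,T]}\int_\Xi|\chi_\e|\,\d\rho_\e(t)\to0 .
\end{equation}
This is the usual entropy estimate. Let $\Phi(r)=(1+r)\log(1+r)-r$. For $r>0$ we have $0<\Phi(r)\le r^2$, and $\Phi(r)/r$ increases to infinity. Fix $\e$ and $0<h<T/2$. For $t\in[0,T-h]$ let $\bar u(t)$ and $\bar w(t)$ be the averages of $\hue$ and $\hwe$ over $(t,t+h)$. By~\eqref{eq:bound}, $\bar u$ is absolutely continuous with values in $H^1(\rmS)$, so $e(t):=\int_\rmS\Phi(\bar u(t))\,\d\hge$ is absolutely continuous. Using~\eqref{eq:CE} with $\varphi=\log(1+\bar u(t))$, we get for a.e.~$t$
\[
|\dot e(t)|=\frac1h\Bigl|\int_\rmS\varphi\,\d\bigl(\hre(t+h)-\hre(t)\bigr)\Bigr|
=\Bigl|\int_\rmS\frac{\bar w\,\partial_s\bar u}{1+\bar u}\,\d s\Bigr|
\le F(\bar w(t),\bar u(t))\le\frac1h\int_t^{t+h}f_\e ,
\]
where the last step is the Cauchy--Schwarz inequality in time. So the oscillation of $e$ is at most~$C$. Also $e(t)\le m\|\bar u(t)\|_\infty$, so the integral of $e$ is at most $mc(T+C)$ by~\eqref{eq:bound}. Hence $e\le C':=C+2mc(T+C)/T$ everywhere.

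Let $\chi\in C(\Xi;[0,1])$ and $K>0$. Integrate the inequality $\bar u\le K+\Phi(\bar u)K/\Phi(K)$ against $(\chi\circ\hat s_\e^{-1})\hge$ and let $h\to0$. Since the curve is continuous, this gives
\[
\int_\Xi\chi\,\d\rho_\e(t)\le K\int_\Xi\chi\,\d\gamma_\e+\frac{C'K}{\Phi(K)}
\]
for all $t<T$, and then for $t=T$. The last term tends to zero as $K\to\infty$, and \eqref{eq:UI} follows.

\smallskip
\textbf{Step 2: Convergence of the measures (statements \ref{c1} and \ref{c6}).}
Define
\[
y_\e^\pm(t):=\int_\rmS\Bigl(1\pm\frac s\kappa\Bigr)\,\d\hre(t),\qquad
\sigma_\e(t):=\int_0^tf_\e .
\]
The functions $y_\e^\pm$ are nonnegative with sum $2m$, and they have uniformly bounded variation by~\eqref{eq:CE} and~\eqref{eq:bound}. The functions $\sigma_\e$ are nondecreasing with values in $[0,C]$. By Helly's theorem we may assume that $y_\e^\pm(t)\to u_0^\pm(t)$ and $\sigma_\e(t)\to\sigma(t)$ for every $t$.

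Given $\zeta\in C(\Xi)$, the functions
\[
\chi_\e:=\zeta-\frac12\sum_\pm\zeta(\pm1)\Bigl(1\pm\frac{\hat s_\e}\kappa\Bigr)
\]
satisfy the hypothesis of~\eqref{eq:UI}, because $\gamma_\e\wsto\gamma_0$ and $\hat s_\e\to\pm\kappa$ uniformly near $\pm1$. Therefore $\int\zeta\,\d\rho_\e(t)-\frac12\sum_\pm\zeta(\pm1)y_\e^\pm(t)\to0$, which proves statement~\ref{c1}. Replacing $\zeta$ by $\hat\zeta\circ\hat s_\e$, with $\hat\zeta\in C(\rmS)$, proves statement~\ref{c6}.

\smallskip
\textbf{Step 3: Convergence of the traces (statements \ref{c2} and \ref{c3}).}
Since $\hge$ is even, $\gamma_\e^\pm:=(1\pm s/\kappa)\hge$ are probability measures, and $\gamma_\e^\pm\wsto\delta_{\pm\kappa}$ by~\eqref{eq:conc}. For a.e.~$t$ we have $y_\e^\pm(t)=\int\hue(t)\,\d\gamma_\e^\pm$, and therefore
\[
|u_\e(t,\xi)-y_\e^\pm(t)|\le\|\partial_s\hue(t)\|_{L^2}\int_\rmS|\hat s_\e(\xi)-s|^{1/2}\,\gamma_\e^\pm(\d s)
\qquad\text{for all }\xi\in\Xi.
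\]
The first factor is bounded in $L^1(0,T)$ by~\eqref{eq:bound}. The second tends to zero uniformly for $\delta\le\pm\xi\le1$ by~\eqref{eq:conc}. Since $y_\e^\pm\to u_0^\pm$ in $L^1(0,T)$ by dominated convergence, both statements follow.

\smallskip
\textbf{Step 4: The limit inequality and absolute continuity.}
Apply~\eqref{eq:square} to $(\hwe(t),\hue(t))$, integrate over $(t_0,t_1)$, and use~\eqref{eq:CE} with $\varphi=\log(p/q)$:
\[
\int_\rmS\log\frac pq\;\d\bigl(\hre(t_1)-\hre(t_0)\bigr)
+\int_{t_0}^{t_1}\Bigl[\hue\,(\log pq)'\Bigr]_{-\kappa}^\kappa\d t
\le\sigma_\e(t_1)-\sigma_\e(t_0).
\]
The first term converges by statement~\ref{c6} and the second by statement~\ref{c2}. Since $u_0^++u_0^-$ is constant, the limit is
\begin{equation}\label{eq:key}
L_{p,q}\Bigl(\frac{u_0^+(t_1)-u_0^+(t_0)}2,\ \int_{t_0}^{t_1}u_0^\pm\,\d t\Bigr)\le\sigma(t_1)-\sigma(t_0).
\end{equation}
This holds for all positive affine $p,q$ and all $0\le t_0<t_1\le T$. Combining it with~\eqref{eq:log} and $u_0^-\le2m$, we obtain
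\[
\frac12\log\Bigl(1+\frac{2\kappa}\delta\Bigr)\,|u_0^+(t_1)-u_0^+(t_0)|
\le\sigma(t_1)-\sigma(t_0)+\frac{2m}\delta(t_1-t_0).
\]
On disjoint open intervals of total length at most $\delta$, the absolute increments of $u_0^+$ thus add up to at most $2(C+2m)/\log(1+2\kappa/\delta)$. This tends to zero with $\delta$, so $u_0^\pm$ are absolutely continuous.

\smallskip
\textbf{Step 5: The flux (statement \ref{c7} and the last part of statement \ref{c4}).}
Let $\zeta(t,s)=\mathbf 1_{(t_0,t_1)}(t)\varphi'(s)$ with $\varphi\in C^1(\rmS)$. By~\eqref{eq:CE}, statement~\ref{c6}, and Step~4,
\[
\iint_Q\zeta\,\hwe\ \longrightarrow\ \frac{u_0^+(t_1)-u_0^+(t_0)}2\,\bigl[\varphi\bigr]_{-\kappa}^\kappa=\iint_Q\zeta\,\hat w_0 .
\]
Finite sums of such $\zeta$ approximate every continuous function in $L^\infty(Q)$, and $\hwe$ is bounded in $L^1(Q)$ by~\eqref{eq:bound}. Hence $\hwe\wsto\hat w_0$. Statement~\ref{c7} holds because both $\partial_t\hat\rho_0$ and $-\partial_s(\hat w_0\Leb^2|_Q)$ equal $\frac12\dot u_0^+(\delta_\kappa-\delta_{-\kappa})$.

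\smallskip
\textbf{Step 6: The density (statements \ref{c4} and \ref{c5}).}
Let $X=H^1(\rmS)$. On the separable space $C([0,T];X^*)$ consider the functionals $B\mapsto\int_0^T\langle B,\hue\rangle\,\d t$. By~\eqref{eq:bound} they are bounded by $c\int_0^T\|B\|(1+f_\e)\,\d t$. Along a subsequence they converge weakly-$*$, and $(1+f_\e)\Leb^1\wsto\lambda$ in $\M([0,T])$. The limit functional is then bounded by $c\|B\|_{L^1(\lambda;X^*)}$. Hence there is $\hat m_0\in L^\infty(\lambda;X)$ with
\[
\int_0^T\langle B,\hue\rangle\,\d t\longrightarrow\int_{[0,T]}\langle B,\hat m_0\rangle\,\d\lambda
\qquad\text{for all }B\in C([0,T];X^*).
\]
Write $\lambda=\ell\Leb^1+\lambda^\perp$ with $\lambda^\perp\perp\Leb^1$, and set $\hat u_0:=\ell\hat m_0$. The choices $\langle B(t),u\rangle=\int_\rmS\zeta(t,\cdot)u\,\d s$ and $\langle B(t),u\rangle=\int_\rmS\zeta(t,\cdot)u'\,\d s$, with $\zeta\in C(Q)$, complete statement~\ref{c4}. The choice $\langle B(t),u\rangle=\zeta(t)u(\pm\kappa)$, with $\zeta\in C([0,T])$, and statement~\ref{c2} give $\hat m_0(\cdot,\pm\kappa)\lambda=u_0^\pm\Leb^1$. This is statement~\ref{c5}.

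Finally, if $u_\e$ is bounded in $L^\infty$, then $\partial_s\hue$ and $\hwe$ are bounded in $L^2(Q)$ by~\eqref{eq:JF}. The last assertion then follows from statement~\ref{c4} and weak compactness.
\end{proof}

\section{The minimization problem defining $M$}\label{sec:M}

Every constant flux and every pair of positive boundary values occur in an equality case of~\eqref{eq:square}. This observation solves~\eqref{def:M}.

\begin{theorem}\label{th:M}
For all $w\in\R$ and $u^\pm\ge0$,
\begin{equation}\label{eq:sup}
M(w,u^\pm)=\sup\bigl\{L_{p,q}(w,u^\pm):\ p,q\text{ affine and positive on }\rmS\bigr\}.
\end{equation}
If $u^\pm>0$, then \eqref{def:M} has a positive minimizer $U[w,u^\pm](s)$ that is smooth in $(w,u^\pm,s)$. If $u^+u^-=0$, then $M(0,u^\pm)=(u^++u^-)/\kappa$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:F} gives $M\ge L_{p,q}$ for all $p,q$. If $u^\pm>0$, define $\theta\in\R$ and affine $p,q$ by
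\[
\sinh\theta=\frac{\kappa w}{\sqrt{u^+u^-}},\qquad
p(\pm\kappa)=\sqrt{u^\pm}\,\rme^{\pm\theta/2},\qquad
q(\pm\kappa)=\sqrt{u^\pm}\,\rme^{\mp\theta/2}.
\]
Then $U:=pq$ is positive, smooth in all variables, and equal to $u^\pm$ at $\pm\kappa$. The Wronskian of two affine functions is constant, and here
\[
p'q-pq'=\frac{p(\kappa)q(-\kappa)-p(-\kappa)q(\kappa)}{2\kappa}=\frac{\sqrt{u^+u^-}\,\sinh\theta}\kappa=w .
\]
By the equality case of Lemma~\ref{lem:F}, $M\le F(w,U)=L_{p,q}(w,u^\pm)\le M$.

Now let $u^-=0$; the case $u^+=0$ is symmetric. If $w\ne0$, then the supremum in~\eqref{eq:sup} is infinite by~\eqref{eq:log}, and so is $M$. If $w=0$, then the competitor $u^+(\kappa+s)^2/4\kappa^2$ gives $M\le u^+/\kappa$, while $L_{p_\delta,p_\delta}(0,u^\pm)=2u^+/(2\kappa+\delta)\to u^+/\kappa$ as $\delta\to0$.
\end{proof}

\begin{remark}\label{rem:cosh}
Evaluating $L_{p,q}$ at the optimal pair gives
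\[
M(w,u^\pm)=2\theta w+k\bigl(u^++u^--2\sqrt{u^+u^-}\cosh\theta\bigr).
\]
This formula and the quadratic minimizer are due to Liero, Mielke, Peletier, and Renger~\cite{LMPR17}. We do not need the formula below.
\end{remark}

\section{Lower bound}\label{sec:lower}

\begin{theorem}[Lower bound]\label{th:lower}
If $\rho_\e(t)\wsto\rho_0(t)$ for all $t\in[0,T]$, then
\[
\liminf_{\e\to0}\J_\e(\rho_\e)\ge\J_0(\rho_0),\qquad\text{and}\qquad
\liminf_{\e\to0}\E_\e(\rho_\e(t))\ge\E_0(\rho_0(t))\quad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{proof}
For the first inequality we may assume that the lower limit is finite, and pass to a subsequence that attains it. The proof of Theorem~\ref{th:compact} then gives~\eqref{eq:key}, with $\sigma(0)=0$ and $\sigma(T)=\lim\J_\e(\rho_\e)$. Let $t$ be a point where both $u_0^+$ and $\sigma$ are differentiable. Take $t_0=t$ in~\eqref{eq:key}, divide by $t_1-t$, and let $t_1\downarrow t$. We find $L_{p,q}(\frac12\dot u_0^+(t),u_0^\pm(t))\le\dot\sigma(t)$ for all $p,q$. By~\eqref{eq:sup},
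\[
\J_0(\rho_0)=\int_0^TM\bigl(\tfrac12\dot u_0^+,u_0^\pm\bigr)\,\d t\le\int_0^T\dot\sigma\,\d t\le\sigma(T).
\]

For the energy, the inequality $u\log u\ge\zeta u-\rme^{\zeta-1}$ gives, for each $\zeta\in C(\Xi)$,
\[
\liminf_{\e\to0}\E_\e(\rho_\e(t))\ge\int_\Xi\zeta\,\d\rho_0(t)-\frac12\sum_\pm\rme^{\zeta(\pm1)-1}-m\log m .
\]
If $\rho_0(t)$ is carried by $\{\pm1\}$, the supremum over the two numbers $\zeta(\pm1)$ is $\E_0(\rho_0(t))$. Otherwise large multiples of $\zeta=1-\xi^2$ show that the lower limit is infinite.
\end{proof}

\section{Recovery sequence}\label{sec:recovery}

\begin{theorem}[Recovery sequence]\label{th:recovery}
Let $\rho_0=\frac12u^-\delta_{-1}+\frac12u^+\delta_1$ satisfy $\J_0(\rho_0)<\infty$. Then there are curves $\rho_\e$ of mass $m$, with positive rescaled densities $\hue\in C^\infty(Q)$, such that $\rho_\e(t)\wsto\rho_0(t)$ for all $t$, $\J_\e(\rho_\e)\to\J_0(\rho_0)$, and
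\begin{equation}\label{eq:rec}
\hue(t,\pm\kappa)\to u^\pm(t),\qquad\E_\e(\rho_\e(t))\to\E_0(\rho_0(t)),\qquad\text{uniformly in }t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
It is enough to achieve~\eqref{eq:rec} and $\limsup\J_\e(\rho_\e)\le\J_0(\rho_0)$. Indeed, Theorem~\ref{th:compact} then applies to every subsequence, and its statement~\ref{c2} identifies the continuous limit curve as $\rho_0$. Theorem~\ref{th:lower} gives the remaining inequality for $\J_\e$.

\smallskip
\textbf{Step 1: Smooth positive curves.}
Assume that $u^\pm$ are smooth and positive on $[0,T]$, and let $w=\frac12\dot u^+$. With the minimizer of Theorem~\ref{th:M}, set
\[
U(t,s):=U[w(t),u^\pm(t)](s),\qquad \mu_\e(t):=\int_\rmS U(t,\cdot)\,\d\hge,\qquad
\hue:=\frac m{\mu_\e}\,U .
\]
The function $U$ is smooth and positive on $Q$. By~\eqref{eq:conc}, $\mu_\e\to\frac12(u^++u^-)=m$ in $C^1([0,T])$. Hence $\hue\to U$ in $C^1(Q)$, and together with~\eqref{eq:conc} this gives~\eqref{eq:rec}.

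The curve $\hue\hge$ has constant mass $m$, so its flux is
\[
\hwe(t,s)=\int_s^\kappa\partial_t\hue(t,\cdot)\,\d\hge ,
\]
which vanishes at both ends of $\rmS$. These fluxes are uniformly bounded, and by~\eqref{eq:conc} they converge to $w(t)$ for $|s|<\kappa$. By dominated convergence in~\eqref{eq:JF},
\[
\J_\e(\rho_\e)\to\int_0^TF(w(t),U(t))\,\d t=\J_0(\rho_0).
\]

\smallskip
\textbf{Step 2: General curves.}
Extend $u^\pm$ to even $2T$-periodic functions. For $0<\delta<1$ let $\eta_\delta$ be an even nonnegative mollifier supported in $[-\delta,\delta]$, and put
\[
u_\delta^\pm:=(1-\delta)\,\eta_\delta*u^\pm+\delta m .
\]
These functions are smooth, positive, even, and periodic. They have sum $2m$ and converge uniformly to $u^\pm$, so their energies converge uniformly too. By~\eqref{eq:sup}, $M$ is convex and lower semicontinuous. By~\eqref{def:M}, it is even in $w$ and vanishes at $w=0$, $u^\pm=m$. Jensen's inequality, integrated over one period, therefore shows that the curve $\rho^\delta$ with densities $u_\delta^\pm$ satisfies
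\[
2\J_0(\rho^\delta)=\int_{-T}^TM\bigl(\tfrac12\dot u_\delta^+,u_\delta^\pm\bigr)\,\d t
\le(1-\delta)\int_{-T}^TM\bigl(\tfrac12\dot u^+,u^\pm\bigr)\,\d t\le2\J_0(\rho_0).
\]
We apply Step~1 to each $\rho^\delta$, and let $\delta=\delta(\e)$ tend to zero so slowly that the errors of Step~1 in the traces, the energy, and the dissipation still tend to zero.
\end{proof}

\section{Convergence of solutions}\label{sec:solutions}

The proof of the main result is complete. We now check that the limit structure describes the reaction~\eqref{eq:ODE}.

\begin{theorem}\label{th:solutions}
If $\J_0(\rho)<\infty$, then $\A_0(\rho)\ge0$, with equality exactly when $\rho$ solves~\eqref{eq:ODE}. If $\A_\e(\rho_\e)=0$, $\rho_\e(0)\wsto\rho^\circ$, and $\E_\e(\rho_\e(0))\to\E_0(\rho^\circ)<\infty$, then $\rho_\e(t)$ converges for every $t$ to the solution of~\eqref{eq:ODE} starting at~$\rho^\circ$.
\end{theorem}

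\begin{proof}
Let $w=\frac12\dot u^+$, and note that $w=0$ a.e.\ on $\{u^+u^-=0\}$. Put $P:=0$ on this set, and $P:=w\log(u^+/u^-)$ elsewhere. Where $u^\pm>0$, the minimizer $U$ of Theorem~\ref{th:M} gives
\begin{equation}\label{eq:contact}
M\pm P=\int_\rmS\frac{(w\pm U')^2}{2U}\,\d s\ge0 .
\end{equation}
So $|P|\le M$ is integrable. For $\eta>0$ the time derivative of $\frac12\sum_\pm(u^\pm+\eta)\log(u^\pm+\eta)$ is $w\log\frac{u^++\eta}{u^-+\eta}$. It is dominated by $|P|$ and tends to $P$ a.e.\ as $\eta\to0$. Hence $\A_0(\rho)=\int_0^T(M+P)\,\d t\ge0$.

Almost everywhere on $\{u^+u^-=0\}$ the integrand equals $2m/\kappa>0$. Elsewhere it can vanish only if $U'=-w$, by~\eqref{eq:contact}. This forces $w=(u^--u^+)/2\kappa$, which is~\eqref{eq:ODE}. Conversely, a solution of~\eqref{eq:ODE} is positive for $t>0$, and the affine competitor in~\eqref{def:M} shows that $M+P\le0$.

In the second assertion $\J_\e(\rho_\e)\le\E_\e(\rho_\e(0))$ is bounded. By Theorems~\ref{th:compact} and~\ref{th:lower}, each subsequence has a further subsequence whose limit starts at $\rho^\circ$ and satisfies $\A_0\le0$. This limit is the unique solution of~\eqref{eq:ODE} with that initial value.
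\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

\emph{The original proof.}
The theorems, the rescaling, and the function $M$ come from~\cite{AMPSV}. So do the bound on $\|\hue\|_\infty$ in Lemma~\ref{lem:F} and the plan of the recovery sequence: make the curve positive, mollify it, insert the optimal profile, and correct the mass. The argument differs in the following places.
\begin{itemize}
\item In~\cite{AMPSV} the lower bound depends on the measure-valued limits of $\hue$, $\partial_s\hue$, and $\hwe$, on a boundary-layer argument for their traces, on the removal of a singular flux, and on two lemmas about functionals of measures. Here it is the derivative of~\eqref{eq:key}.
\item Steps~5 and~6 of Theorem~\ref{th:compact} are included only because their conclusions belong to the original statement. They are short because~\eqref{eq:bound} is a bound in $H^1(\rmS)$, where the trace is a continuous functional.
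\item In~\cite{AMPSV} the optimal profile and its regularity come from a nonlinear boundary-value problem. Here the profile is the equality case of~\eqref{eq:square}, and the convexity of $M$ follows from~\eqref{eq:sup}.
\item The Wasserstein chain rule of~\cite{AGS05} and the bound on the initial energy are replaced by Step~1 of Theorem~\ref{th:compact}, a standard argument by averaging in time.
\end{itemize}

\medskip
\emph{Other proofs.}
For solutions of~\eqref{eq:FP}, convergence was also proved by Herrmann and Niethammer~\cite{HN11}, and by a short direct argument by Evans and Tabrizian~\cite{ET16}. These results do not cover general curves of bounded dissipation. Liero, Mielke, Peletier, and Renger~\cite{LMPR17} recognized the limit as a gradient structure of cosh type and sketched the limit passage with additional spatial diffusion. Peletier and Schlichting~\cite{PS23} gave a full proof, also based on a cell problem, for a broad class of tilted energies.

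Concentration in time remains an obstacle in recent work on related limits. For a thin membrane, Frenzel and Mielke~\cite{FM26} take weak limits in the layer and exclude a singular part by a separate argument, along the lines of~\cite{AMPSV}. Heinze, Peletier, and Schlichting~\cite{HPS26} treat a multidimensional cell problem, and keep their proofs short by assuming upper and lower bounds on the densities. The models in~\cite{LMPR17,PS23,FM26,HPS26} go beyond the one studied here, and we make no claim about them.

\medskip
\emph{The origin of the inequality.}
Logarithms of positive functions are the standard test functions for large-deviation rate functionals~\cite{FK06}. The representation $u=pq$, $w=p'q-pq'$ is a stationary form of the Hopf--Cole factorization known from the Schr\"odinger problem~\cite{Leo14}, and a functional closely related to $M$ appears in the work of Bodineau and Derrida on current fluctuations~\cite{BD04}.

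The closest precedent known to us is the paper of Peletier and Schlottke~\cite{PS22} on wells of unequal depth, where the limiting reaction is irreversible. The idea of proving a lower bound in the Kramers limit by duality, with test functions built from the rescaled variable, should be credited to them. What we add is the use of a \emph{pair} of affine functions, independent of time, for the reversible functional $\J_\e$. The optimization over the pair takes place after the limit, at each time separately, and the same inequality supplies the time regularity and the recovery sequence.

\begin{thebibliography}{AMPSV12}

\bibitem[AGS05]{AGS05}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, 2005.

\bibitem[AMPSV12]{AMPSV}
S.~Arnrich, A.~Mielke, M.~A. Peletier, G.~Savar\'e, and M.~Veneroni.
Passing to the limit in a Wasserstein gradient flow: from diffusion to reaction.
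\emph{Calc. Var. Partial Differential Equations}, 44:419--454, 2012. arXiv:1102.1202.

\bibitem[BD04]{BD04}
T.~Bodineau and B.~Derrida.
Current fluctuations in nonequilibrium diffusive systems: an additivity principle.
\emph{Phys. Rev. Lett.}, 92:180601, 2004.

\bibitem[DU77]{DU77}
J.~Diestel and J.~J. Uhl.
\emph{Vector Measures}.
American Mathematical Society, 1977.

\bibitem[ET16]{ET16}
L.~C. Evans and P.~R. Tabrizian.
Asymptotics for scaled Kramers--Smoluchowski equations.
\emph{SIAM J. Math. Anal.}, 48:2944--2961, 2016.

\bibitem[FK06]{FK06}
J.~Feng and T.~G. Kurtz.
\emph{Large Deviations for Stochastic Processes}.
American Mathematical Society, 2006.

\bibitem[FM26]{FM26}
T.~Frenzel and A.~Mielke.
From diffusion to transmission via EDP-convergence: a paradigmatic multiscale limit.
arXiv:2607.11478, 2026.

\bibitem[HN11]{HN11}
M.~Herrmann and B.~Niethammer.
Kramers' formula for chemical reactions in the context of Wasserstein gradient flows.
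\emph{Commun. Math. Sci.}, 9:623--635, 2011. arXiv:1008.3658.

\bibitem[HPS26]{HPS26}
G.~Heinze, M.~A. Peletier, and A.~Schlichting.
Entropic gradient flow structure of the Dirichlet-to-Neumann evolution via multidimensional boundary cell problems.
arXiv:2611.37117, 2026.

\bibitem[JKO98]{JKO98}
R.~Jordan, D.~Kinderlehrer, and F.~Otto.
The variational formulation of the Fokker--Planck equation.
\emph{SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem[Kra40]{Kra40}
H.~A. Kramers.
Brownian motion in a field of force and the diffusion model of chemical reactions.
\emph{Physica}, 7:284--304, 1940.

\bibitem[L\'eo14]{Leo14}
C.~L\'eonard.
A survey of the Schr\"odinger problem and some of its connections with optimal transport.
\emph{Discrete Contin. Dyn. Syst.}, 34:1533--1574, 2014.

\bibitem[LMPR17]{LMPR17}
M.~Liero, A.~Mielke, M.~A. Peletier, and D.~R.~M. Renger.
On microscopic origins of generalized gradient structures.
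\emph{Discrete Contin. Dyn. Syst. Ser. S}, 10:1--35, 2017. arXiv:1507.06322.

\bibitem[PS22]{PS22}
M.~A. Peletier and M.~C. Schlottke.
Gamma-convergence of a gradient-flow structure to a non-gradient-flow structure.
\emph{Calc. Var. Partial Differential Equations}, 61:103, 2022. arXiv:2105.03401.

\bibitem[PS23]{PS23}
M.~A. Peletier and A.~Schlichting.
Cosh gradient systems and tilting.
\emph{Nonlinear Anal.}, 231:113094, 2023. arXiv:2203.05435.

\bibitem[PSV10]{PSV10}
M.~A. Peletier, G.~Savar\'e, and M.~Veneroni.
From diffusion to reaction via $\Gamma$-convergence.
\emph{SIAM J. Math. Anal.}, 42:1805--1825, 2010. arXiv:0912.5077.

\end{thebibliography}

\end{document}
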